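\documentclass{amsart}

\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sr}{\mathrm{sr}}
\newcommand{\RR}{\mathrm{RR}}
\newcommand{\Lg}{\mathrm{Lg}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\rank}{\operatorname{rank}}

\title{Cancellation is compatible with every stable rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A unital $C^*$-algebra of stable rank one has cancellation of projections. Toms showed by an example that the converse fails for simple, nuclear, stably finite $C^*$-algebras. We prove that cancellation places no restriction on the stable rank of such an algebra. Indeed, every unital, stably finite, classifiable $C^*$-algebra has the same Elliott invariant and the same shape as a simple approximately subhomogeneous algebra with cancellation and with any prescribed stable rank, finite or infinite.
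\end{abstract}

\maketitle

\section{Introduction}

For a unital $C^*$-algebra $A$, let $\Lg_n(A)$ be the set of left invertible columns in $A^n$. Rieffel's stable rank $\sr(A)\in\{1,2,\dots,\infty\}$ is the infimum of those $n$ for which $\Lg_n(A)$ is dense (\cite{R}). The real rank $\RR(A)$ is the infimum of those $n$ for which the left invertible columns with $n+1$ self-adjoint entries are dense among all columns with $n+1$ self-adjoint entries.

Write $V(A)$ for the Murray--von Neumann semigroup of projections in matrices over $A$. When $V(A)$ is cancellative, one says that $A$ has cancellation of projections. This follows from stable rank one, and is equivalent to it in real rank zero (\cite[\S 6.5]{B}). Villadsen showed that simple, stably finite, nuclear $C^*$-algebras can have any stable rank (\cite{V2}). Toms combined Villadsen's method with generalised mapping tori to obtain examples of higher stable rank with weakly unperforated $\mathrm K$-theory (\cite{T1}), and proved that one of them has cancellation (\cite{T2}). That algebra has cyclic $\mathrm K_0$-group and stable rank at most four. The proof of cancellation uses vector bundles whose rank is at least half the dimension of the base, a condition which itself bounds the stable rank.

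It is natural to ask whether cancellation implies some bound on the stable rank, perhaps with the help of good $\mathrm K$-theory. We show that it does not. In this paper a $C^*$-algebra is called \emph{classifiable} if it is unital, simple, separable, nuclear, stably finite, $\mathcal Z$-stable, and satisfies the UCT. These algebras realise every weakly unperforated Elliott invariant of unital, stably finite type (\cite{E2}, \cite[\S 13]{GLN}). The invariant consists of the ordered $\mathrm K_0$-group with its order unit, the $\mathrm K_1$-group, the trace simplex, and the pairing of traces with $\mathrm K_0$.

\begin{theorem}\label{main}
Let $B$ be a classifiable $C^*$-algebra and let $n\in\{1,2,\dots,\infty\}$. There is a simple, separable, unital, approximately subhomogeneous (hence nuclear and stably finite) $C^*$-algebra $A$ such that
\begin{enumerate}
\item[(i)] $A$ has cancellation of projections;
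\item[(ii)] $\sr(A)=n+1$ and $\RR(A)\le n$;
\item[(iii)] $A$ has the same Elliott invariant as $B$, and is shape equivalent to $B$.
\end{enumerate}
\end{theorem}

\noindent
Since $B$ itself has stable rank one (\cite{Ro2}), every value of the stable rank is accounted for. For instance, a simple nuclear algebra of infinite stable rank can have a unique trace and the Murray--von Neumann semigroup of the CAR algebra. The case $n=1$ shows that cancellation and real rank one do not imply stable rank one. Moreover, no continuous homotopy invariant functor distinguishes $A$ from $B$. In particular, $A$ is $\mathrm K$-stable, because $B$ is (\cite{J}). Toms showed in \cite{T3} that such functors fail to classify simple nuclear algebras of stable rank one; here they fail to see the stable rank itself.

We write $B=\varinjlim B_i$ and build $A$ from mapping cylinders which are homotopy equivalent to the $B_i$, so that cancellation is inherited from $B$. The lower bound on the stable rank comes from an Euler class. This obstruction, the passage to Cartesian powers of a space, and the twisting of point evaluations by line bundles are Villadsen's ideas (\cite{V1}, \cite{V2}). The new difficulty is that our bundles must carry representations of $B_i$. When $B$ is UHF, for example, they must be divisible by larger and larger integers. Proposition \ref{divide} arranges this without destroying the Euler class. Its proof describes linear functionals by symmetric polynomials with conditions on diagonals, a device familiar from the work of Feigin and Stoyanovsky (\cite{FS}).

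\section{The proof of the main result}

Vector bundles are complex and Hermitian, and cohomology has rational coefficients. We omit pullbacks along obvious projections from the notation. Until \S\ref{end}, $n$ is a finite positive integer.

\subsection{An interpolation lemma}

For a commutative unital $\Q$-algebra $R$, put $\cL_M=Rt^{-1}+\dots+Rt^{-M}$. Let $\Omega=\{1,\dots,N\}$. The point of the following lemma is that $C$ depends neither on $R$ nor on the degrees of the polynomials.

\begin{lemma}\label{interp}
Given $N,M\ge1$, there is an integer $C\geq 1$ with the following property. Let $R$ be as above and let $\omega_1,\dots,\omega_N\in\cL_M$. For each non-empty $S\subseteq\Omega$, let $f_S\in t^CR[t]$ be a monic polynomial whose derivative is $\eta_Sf_S$, with $\eta_S\in\cL_M$. Suppose that whenever $S$ is the disjoint union of non-empty sets $S_1$ and $S_2$, either
\begin{enumerate}
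\item[(a)] $t^Cf_{S_1}f_{S_2}$ divides $f_S$, or
\item[(b)] $f_S=f_{S_1}f_{S_2}$, and $\eta_{S_k}=\sum_{i\in S_k}\omega_i$ for $k=1,2$.
\end{enumerate}
Then there is $\Psi\in R[v_1,\dots,v_N][t]$, monic in $t$ of degree $\deg f_\Omega$, such that for every partition $\cP$ of $\Omega$ the substitution $v_i=s_S$ $(i\in S\in\cP)$ makes $\Psi$ divisible by $\prod_{S\in\cP}f_S(t+s_S)$.
\end{lemma}

\begin{proof}
Let $I_S$ be the ideal generated by the differences $v_i-v_{i'}$ with $i,i'\in S$. Put $I_\cP=\sum_{S\in\cP}I_S$, and let $\Delta_\cP$ be the product of the $v_i-v_{i'}$ over all $i<i'$ in different parts of $\cP$. Write $\cQ\succ\cP$ if $\cQ$ is obtained by merging two parts of $\cP$.

In $\Q[v]$, the ideals $\prod_{\cQ\succ\cP}I_\cQ$ and $I_\cP+(\Delta_\cP)$ have the same complex zeros. By the Artin--Rees lemma, any given power of the first ideal contains $\bigcap_{\cQ\succ\cP}I_\cQ^e$ for large $e$. By the Nullstellensatz we can therefore choose integers $1=e_N\le\dots\le e_1$, depending only on $N$, such that
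\begin{equation}\label{AR}
\bigcap_{\cQ\succ\cP}I_\cQ^{e_j}\subseteq I_\cP^{e_{j+1}}+(\Delta_\cP^{e_{j+1}})
\qquad\text{whenever }|\cP|=j+1.
\end{equation}
These inclusions persist in $R[v]=R\otimes_\Q\Q[v]$. Set $C=e_1M$.

For $\omega\in\cL_M$, define
\[
E_\omega(u,\epsilon)=\exp\Big(\sum_{l\ge1}\omega^{(l-1)}(u)\,\epsilon^l/l!\Big)\in R[u^{-1}][[\epsilon]].
\]
In any product of such series, with the same $u$ and possibly different variables $\epsilon$, the terms of total degree $l\ge1$ in these variables have coefficients in $Ru^{-1}+\dots+Ru^{-lM}$. Taylor's formula gives
\begin{equation}\label{taylor}
f_S(u+\delta)=f_S(u)E_{\eta_S}(u,\delta),\qquad
E_\omega(u+\delta,\epsilon-\delta)=E_\omega(u,\epsilon)E_{-\omega}(u,\delta).
\end{equation}
Given $S$, put $u=t+v_{\min S}$ and $\epsilon_i=v_i-v_{\min S}$. Let $\tilde f_S$ be the sum of the terms of degree less than $e_1$ in the $\epsilon_i$ of
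\[
f_S(u)\prod_{i\in S}E_{\omega_i}(u,\epsilon_i).
\]
Since $t^C$ divides $f_S$, this is an element of $R[v][t]$, monic in $t$ of degree $\deg f_S$. It is congruent to $f_S(u)$ modulo $I_S$. We claim that
\begin{equation}\label{merge}
\tilde f_S\in(\tilde f_{S_1}\tilde f_{S_2})+I_S^{e_1}\qquad\text{if }S=S_1\sqcup S_2.
\end{equation}
Assume that $\min S\in S_1$, and put $\delta=v_{\min S_2}-v_{\min S}$. Work modulo $I_S^{e_1}$ and invert $u$, which is not a zero divisor. By \eqref{taylor},
\[
\tilde f_S=\tilde f_{S_1}\tilde f_{S_2}\cdot\frac{f_S}{f_{S_1}f_{S_2}}(u)\,E_\zeta(u,\delta),
\qquad \zeta=\sum_{i\in S_2}\omega_i-\eta_{S_2}.
\]
The factor after the dot has no negative powers of $u$ in case (a), and equals $1$ in case (b). This proves \eqref{merge}.

Put $\tilde f_\cP=\prod_{S\in\cP}\tilde f_S$; its degree in $t$ is at most $\deg f_\Omega$. We construct polynomials $\Psi_1,\dots,\Psi_N$, monic in $t$ of degree $\deg f_\Omega$, with
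\begin{equation}\label{ind}
\Psi_j\in(\tilde f_\cP)+I_\cP^{e_j}\qquad\text{whenever }|\cP|\le j.
\end{equation}
Take $\Psi_1=\tilde f_\Omega$. Given $\Psi_j$ and a partition $\cP$ with $j+1$ parts, let $r_\cP$ be the remainder of $\Psi_j$ on division by $\tilde f_\cP$, as polynomials in $t$. If $\cQ\succ\cP$, then \eqref{merge} and \eqref{ind} show that $\tilde f_\cP$ divides $\Psi_j$ modulo $I_\cQ^{e_j}$. By uniqueness of remainders, the coefficients of $r_\cP$ lie in $I_\cQ^{e_j}$. By \eqref{AR}, $r_\cP$ is then congruent modulo $I_\cP^{e_{j+1}}$ to a multiple $\hat r_\cP$ of $\Delta_\cP^{e_{j+1}}$ whose degree in $t$ is less than $\deg f_\Omega$.

A partition $\cP'\ne\cP$ with at most $j+1$ parts cannot refine $\cP$. Hence $\Delta_\cP\in I_{\cP'}$, and $\hat r_\cP\in I_{\cP'}^{e_{j+1}}$. It follows that
\[
\Psi_{j+1}=\Psi_j-\sum_{|\cP|=j+1}\hat r_\cP
\]
satisfies \eqref{ind} for $j+1$. Finally, take $\Psi=\Psi_N$.
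\end{proof}

\subsection{Dividing vector bundles}

For a bundle $V$ of rank $v$, put $P_V(t)=\sum_lc_l(V)t^{v-l}$. Thus $P_{V\oplus W}=P_VP_W$, and the Euler class is $e(V)=P_V(0)$.

Let $\mathbb G$ be a finite product of complex Grassmannians, possibly a point. Take finitely many pairs $(V,W)$ of bundles over $\mathbb G$ with $\rank V<\rank W$. Let $X$ be the closed manifold whose points consist of $g\in\mathbb G$ and an isometry $V_g\to W_g$ for each pair. We call $X$, together with this presentation, a \emph{Stiefel space}. A bundle over $X$ is \emph{basic} if it is pulled back from $\mathbb G$, and $R(X)$ denotes the image of $H^*(\mathbb G)$ in $H^*(X)$. Products of Stiefel spaces are Stiefel spaces, and $R(X\times X')=R(X)\otimes R(X')$.

\begin{lemma}\label{koszul}
The kernel of $H^*(\mathbb G)\to R(X)$ is generated by the coefficients of the remainders of $P_W$ on division by $P_V$, where $(V,W)$ runs over the given pairs.
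\end{lemma}

\begin{proof}
The universal bundle of isometries is, up to homotopy,
\[
BU(v)\times BU(w-v)\longrightarrow BU(v)\times BU(w).
\]
Write $P_W=P_VQ+r$ with $\deg r<v$. The non-leading coefficients of $P_V$ and $Q$, together with the coefficients of $r$, freely generate the cohomology of the base. The induced map in cohomology is the quotient by the coefficients of $r$. A relative Sullivan model is therefore obtained by adjoining odd generators whose differentials are these coefficients.

Such models pull back (\cite[\S 15]{FHT}), and the simply connected compact K\"ahler manifold $\mathbb G$ is formal (\cite{DGMS}). Hence $X\to\mathbb G$ is modelled by the inclusion of $H^*(\mathbb G)$ in its Koszul complex on the coefficients of all the remainders. The boundaries of exterior degree zero form the stated ideal.
\end{proof}

A \emph{basis} will mean a finite set $\Lambda$ of positive real numbers which is linearly independent over $\Q$. Let $\langle\Lambda\rangle$ be the additive monoid that it generates. A \emph{$\Lambda$-family} over a Stiefel space consists of basic bundles $H_\lambda$, $\lambda\in\Lambda$, each containing a trivial line bundle. For $y=\sum k_\lambda\lambda\in\langle\Lambda\rangle$ we put $H_y=\bigoplus H_\lambda^{\oplus k_\lambda}$, so that $H_{y+y'}\cong H_y\oplus H_{y'}$.

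Any finite set $F$ of positive reals lies in some $\langle\Lambda\rangle$ (cf.\ \cite{E1}). Indeed, let $U$ be its rational span. The elements of $\mathrm{Hom}_\Q(U,\mathbb R)$ which are strictly positive on $F$ form a neighbourhood of the inclusion map. This neighbourhood contains a basis of rational functionals in which the inclusion has strictly positive coordinates. The dual basis of $U$, divided by a suitable integer, serves as $\Lambda$.

Given a list $w_1,\dots,w_p$ of positive reals, repetitions allowed, let $T$ be the finite set of their non-negative integer combinations which do not exceed $w_1+\dots+w_p$. Call $\Lambda$ \emph{adapted} to the list if $y-y'\in\langle\Lambda\rangle$ for all $y\ge y'$ in $T$. Adapted bases exist by the preceding paragraph.

\begin{proposition}\label{divide}
Let $\Lambda$ be adapted to $w_1,\dots,w_p$, let $(H_\lambda)$ be a $\Lambda$-family over a Stiefel space $X$, and let $\gamma\in R(X)$ be homogeneous and non-zero. Let $\Lambda'$ be any basis with $w_1,\dots,w_p\in\langle\Lambda'\rangle$. Then there are $K\ge1$, a Stiefel space $X'$ with a map to $X^K$, a $\Lambda'$-family $(H'_\lambda)$ over $X'$, and decompositions
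\[
H'_w\cong\pr_1^*H_w\oplus\dots\oplus\pr_K^*H_w\oplus G_w,\qquad w\in\{w_1,\dots,w_p\},
\]
such that $\gamma^{\otimes K}\prod_{a=1}^pe(G_{w_a})$ is a non-zero element of $R(X')$.
\end{proposition}

\begin{proof}
Choose a set $\Omega=\{1,\dots,N\}=\Omega_1\sqcup\dots\sqcup\Omega_p$ and elements $\lambda_i\in\Lambda'$, $i\in\Omega$, with $\sum_{i\in\Omega_a}\lambda_i=w_a$. The non-leading coefficients of $P_{H_\lambda}$ are nilpotent, so $P_{H_\lambda}$ is invertible in $R(X)[t^{\pm1}]$. Choose $M$ such that $P_{H_\lambda}'/P_{H_\lambda}\in\cL_M$ for all $\lambda\in\Lambda$. Take $C$ from Lemma \ref{interp}, and put
\[
K=C(N^2+1),\qquad R=R(X^K),\qquad V_y=\bigoplus_{l=1}^K\pr_l^*H_y,\qquad g_y=P_{V_y}
\]
for $y\in\langle\Lambda\rangle$. If $y>0$, then $t^K$ divides $g_y$. Logarithmic derivatives add, so $g_y'/g_y\in\cL_M$, with the same $M$. Extend the additive map $y\mapsto g_y'/g_y$ to a $\Q$-linear map $\omega:\mathbb R\to\cL_M$, and set $\omega_i=\omega(\lambda_i)$.

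For non-empty $S\subseteq\Omega$, let $w(S)=\sum_{i\in S}\lambda_i$, and let $\mu(S)$ be the largest element of $T$ not exceeding $w(S)$. Call $S$ \emph{good} if $w(S)\in T$. Put $\varepsilon(S)=0$ if $S$ is good and $\varepsilon(S)=|S|^2$ otherwise, and define
\[
f_S=t^{C\varepsilon(S)}g_{\mu(S)}.
\]
This polynomial is divisible by $t^C$, and its logarithmic derivative $\eta_S$ lies in $\cL_M$. Suppose that $S=S_1\sqcup S_2$. Then $\mu(S_1)+\mu(S_2)$ lies in $T$ and is at most $\mu(S)$. So $\delta=\mu(S)-\mu(S_1)-\mu(S_2)$ lies in $\langle\Lambda\rangle$, and
\[
f_S/(f_{S_1}f_{S_2})=t^{C(\varepsilon(S)-\varepsilon(S_1)-\varepsilon(S_2))}g_\delta .
\]
If $S$ is not good, then the exponent is at least $C$, and condition (a) of Lemma \ref{interp} holds. If $S$ is good but $S_1$ or $S_2$ is not, then $\delta>0$ and the exponent is at least $-CN^2$, so (a) holds by the choice of $K$. If all three sets are good, then (b) holds.

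Let $\Psi$ be given by the lemma. By averaging, we may assume that it is invariant under the permutations of $\Omega$ which preserve $i\mapsto\lambda_i$. The polynomial $\Phi=\Psi|_{t=0}\in R[v]$ has the following properties.
\begin{enumerate}
\item[($\Phi$1)] It is divisible by $v_1\cdots v_N$.
\item[($\Phi$2)] For each $a$, the substitution $v_i=s$ $(i\in\Omega_a)$ makes it divisible by $g_{w_a}(s)$.
\item[($\Phi$3)] The substitution $v_i=s_a$ $(i\in\Omega_a,\ 1\le a\le p)$ turns it into $\prod_ag_{w_a}(s_a)$.
\end{enumerate}
For ($\Phi$3), note that $\Psi$ becomes a multiple of $\prod_ag_{w_a}(t+s_a)$, and that both polynomials are monic in $t$ of the same degree.

Choose $d\ge\deg\Phi$ such that every $g_{w_a}$ divides $t^d$. This is possible because $t$ is nilpotent modulo $g_{w_a}$. Let $Y=\prod_{\lambda\in\Lambda'}\mathrm{Gr}_d(\C^{d'})$, with $d'$ to be chosen, and let $H'_\lambda$ be the sum of a trivial line and the tautological bundle of the factor indexed by $\lambda$. Then
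\[
P_{H'_\lambda}(t)=t^{d+1}+\bar P_\lambda(t),\qquad \bar P_\lambda(t)=\sum_{l=1}^db_{\lambda,l}t^l,
\]
where the $b_{\lambda,l}$ are Chern classes. Let $X'\to X^K\times Y$ be the Stiefel space obtained by adjoining an isometry $V_w\to H'_w$ for each $w\in\{w_1,\dots,w_p\}$. Let $G_w$ be the orthogonal complement of its range.

Regard the $b_{\lambda,l}$ for the moment as indeterminates over $R$, and divide with remainder:
\[
\prod_{i\in\Omega_a}\bar P_{\lambda_i}(t)=g_{w_a}(t)Q_a(t)+r_a(t).
\]
The left side differs from $P_{H'_{w_a}}$ by a multiple of $t^{d+1}$, hence of $tg_{w_a}$. So dividing $P_{H'_{w_a}}$ by $g_{w_a}$ gives the remainder $r_a$ and a quotient with constant term $Q_a(0)$. In particular, $e(G_{w_a})$ is the image of $Q_a(0)$, and the ideal $J\subseteq R[b]$ generated by the coefficients of the $r_a$ is homogeneous for the cohomological grading. By Lemma \ref{koszul}, the map $R[b]/J\to R(X')$ is an isomorphism in any given degree once $d'$ is large. It therefore suffices to show that
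\begin{equation}\label{notin}
\gamma^{\otimes K}\prod_aQ_a(0)\notin J.
\end{equation}

Define an $R$-linear map $\ell:R[b]\to R$ by sending $\prod_{i\in\Omega}b_{\lambda_i,l_i}$ to the coefficient of $\prod_iv_i^{l_i}$ in $\Phi$, and all monomials not of this form to zero. It is well defined by the symmetry of $\Phi$. We apply it to polynomials coefficient by coefficient. By ($\Phi$1) and the choice of $d$,
\[
\ell\Big(\prod_{i\in\Omega}\bar P_{\lambda_i}(v_i)\Big)=\Phi(v).
\]
Taking remainders modulo $g_{w_a}(s)\in R[s]$ commutes with $\ell$. Hence ($\Phi$2) gives
\[
\ell\Big(r_a(s)\prod_{i\notin\Omega_a}\bar P_{\lambda_i}(v_i)\Big)=0.
\]
Thus $\ell$ kills the product of any coefficient of $r_a$ with any monomial $\prod_{i\notin\Omega_a}b_{\lambda_i,l_i}$. It also kills the product with any other monomial, since that product has the wrong degree in the variables $b_{\lambda,1},\dots,b_{\lambda,d}$ for some $\lambda$. So $\ell(J)=0$. Now ($\Phi$3) reads
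\[
\prod_ag_{w_a}(s_a)\cdot\ell\Big(\prod_aQ_a(s_a)\Big)=\prod_ag_{w_a}(s_a).
\]
Cancelling the monic factors gives $\ell(\prod_aQ_a(0))=1$. The element in \eqref{notin} is therefore sent by $\ell$ to $\gamma^{\otimes K}\ne0$, which proves \eqref{notin}.
\end{proof}

\subsection{The obstruction}\label{obs}

Let $d,r\ge1$, and let $\mathbb D$ be the closed unit ball of $(\C^d)^n$. Fix a unit vector $\xi_0\in\C^d$. For $z\in\mathbb D$, let $a_0(z):\C^d\to(\C^d)^n$ be the operator $\langle\,\cdot\,,\xi_0\rangle z$.

Let $\cH$ be a bundle over a Stiefel space $X$, pulled back to $Z=\mathbb D^r\times X$, and let $\End(\cH)$ be the $C^*$-algebra of its endomorphisms over $Z$. We view a column $a\in\End(\cH)^n$ as a bundle map $\cH\to\cH^n$. Call it \emph{obstructed} if there is an orthogonal decomposition $\cH\cong(\C^d)^r\oplus F$ over $X$ for which
\[
a(z_1,\dots,z_r,x)=a_0(z_1)\oplus\dots\oplus a_0(z_r)\oplus a_F(x),
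\]
where $a_F:F\to F^n$ is bounded below by $1/2$ on a subbundle $F_0$, possibly zero, and $e(F^n/a_FF_0)$ is a non-zero element of $R(X)$. The next lemma is a variant of the Euler class argument of \cite{V2}.

\begin{lemma}\label{euler}
An obstructed column has distance at least $1/2$ from $\Lg_n(\End(\cH))$.
\end{lemma}

\begin{proof}
Consider the nowhere zero section $\xi=(r^{|z_1|}\xi_0,\dots,r^{|z_r|}\xi_0,0)$ of $\cH$. On $\partial Z$ some $|z_l|$ equals $1$, so
\[
\|a\xi\|^2-\tfrac14\|\xi\|^2=\sum_lr^{2|z_l|}\big(|z_l|^2-\tfrac14\big)\ge\tfrac34r^2-\tfrac14r(r-1)>0.
\]
Hence $a$ is bounded below by $1/2$ on $F_0$ over $Z$, and on $\C\xi\oplus F_0$ over $\partial Z$.

Suppose that $b$ is left invertible and $\|a-b\|<1/2$. For $s\in[0,1]$, the map $b_s=(1-s)a+sb$ is injective on $F_0$ over $Z$, and on $\C\xi\oplus F_0$ over $\partial Z$. So $b_s\xi$ is a section of the bundle $\cH^n/b_sF_0$ without zeros on $\partial Z$. Its relative Euler class in $H^*(Z,\partial Z)$ is independent of $s$. For $s=1$ the section has no zeros, so the class vanishes.

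For $s=0$ the bundle is $(\C^{dn})^r\oplus(F^n/a_FF_0)$, and the section is homotopic to $(z_1,\dots,z_r,0)$ without acquiring zeros on $\partial Z$. The class is then the product of the orientation class of $(\mathbb D^r,\partial(\mathbb D^r))$ with $e(F^n/a_FF_0)$. This is non-zero by the K\"unneth formula, a contradiction.
\end{proof}

\subsection{Mapping cylinders}

By a \emph{cell complex} we mean a $C^*$-algebra obtained from $0$ by finitely many steps
\begin{equation}\label{cell}
D'\ \rightsquigarrow\ D=\{(c,f)\in D'\oplus\mathrm C(\mathbb B^e,\mathrm M_d):f|_{S^{e-1}}=\varphi(c)\}.
\end{equation}
Here $\mathbb B^e$ is the closed unit ball of $\mathbb R^e$, and $\varphi:D'\to\mathrm C(S^{e-1},\mathrm M_d)$ is a unital $*$-homomorphism; if $e=0$, then $D=D'\oplus\mathrm M_d$. The new cell has \emph{dimension} $e$ and \emph{size} $d$. Up to equivalence, the irreducible representations of a cell complex are the evaluations at interior points of its cells.

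\begin{lemma}\label{upper}
If every cell of $D$ satisfies $e\le n(2d-1)$, then $\sr(D)\le n+1$ and $\RR(D)\le n$.
\end{lemma}

\begin{proof}
The tuples in $\mathrm M_d^{n+1}$ with a common non-zero null vector form a closed semialgebraic set of real codimension at least $2d(n+1)-2(d-1)$. Among self-adjoint tuples the codimension is at least $(2d-1)(n+1)-2(d-1)$. Both numbers exceed $n(2d-1)$. By general position, a map on $\mathbb B^e$ which avoids this set on the boundary can be made to avoid it everywhere by an arbitrarily small perturbation fixed on the boundary. Now induct over the cells, lifting small perturbations along the surjections $D\to D'$.
\end{proof}

Fix a classifiable algebra $B$. The range theorem of \cite[\S 13]{GLN}, based on \cite{E2}, realises the invariant of $B$ by a classifiable inductive limit of cell complexes of dimension at most three, with injective unital connecting maps. (The building blocks, also described in \cite[\S 2]{L}, are obtained by attaching intervals to direct sums of homogeneous algebras over finite CW-complexes.) Classifiable algebras are determined by their Elliott invariants (\cite{GLN}, \cite{EGLN}, \cite{TWW}; see \cite[Theorem A]{CGSTW}), so this limit is $B$. Write $B=\varinjlim(B_i,\phi_i)$.

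By simplicity, each non-zero element of $B_i$ becomes full in $B_j$ for large $j$. Applying this to two orthogonal positive elements and discarding finitely many terms, we may assume that all cells have size at least two. Then every $B_i$ satisfies the hypothesis of Lemma \ref{upper}. Let $\Sigma_i$ be the set of evaluations at the centres of the cells of $B_i$, and let $d_\sigma$ be the dimension of $\sigma\in\Sigma_i$.

\begin{lemma}\label{atoms}
We may assume that $B_1\subseteq B_2\subseteq\dots\subseteq B$, and that for each $\sigma\in\Sigma_i$ there is a non-zero row $y_\sigma\in\mathrm M_{1,d_\sigma}(B_{i+1})$ with $by_\sigma=y_\sigma\sigma(b)$ for all $b\in B_i$.
\end{lemma}

\begin{proof}
We claim that any cell complex $D$ has a point-norm continuous path $(\beta_s)_{0\le s\le1}$ of injective unital endomorphisms, with $\beta_0=\mathrm{id}$, such that for each $s>0$ and each centre evaluation $\sigma$ there is a non-zero row $y$ over $D$ with $\beta_s(\cdot)y=y\sigma(\cdot)$.

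Suppose that such a path is given for $D'$ in \eqref{cell}. If $e=0$, use $\beta_s\oplus\mathrm{id}$. Otherwise, given $(c,f)\in D$ and $s$, extend $f$ to $\mathbb R^e$ by
\[
f(ru)=\varphi(\beta_{\min(r-1,s)}(c))(u),\qquad r\ge1,\ u\in S^{e-1}.
\]
Put $f_s(ru)=f\big(((1+3s)r-s)_+u\big)$ for $0\le r\le1$. Then $(c,f)\mapsto(\beta_s(c),f_s)$ is a continuous path of injective unital endomorphisms of $D$ starting at the identity. For $s>0$, the function $f_s$ equals $f(0)$ near the centre and $\varphi(\beta_s(c))(u)$ on a collar of the boundary, these neighbourhoods depending only on $s$. A row $y$ for an old cell extends to $(y,\kappa\varphi(y))$, where $\kappa$ is a scalar function supported in the collar and equal to $1$ on the boundary. For the new cell, use the row of matrix units $(e_{11},e_{21},\dots,e_{d1})$ times a bump function supported near the centre. This proves the claim.

Now replace each $\phi_i$ by $\phi_i\beta_{s_i}$. If the $s_i>0$ are chosen successively and small enough, then the limit is unchanged, by Elliott's approximate intertwining (\cite[\S 2.3]{Ro1}).
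\end{proof}

Let $\cH$ be a bundle over a finite CW-complex $Z$, not necessarily connected. Let $\rho:B_i\to\End(\cH)$ be a unital $*$-homomorphism which in each fibre is equivalent to a direct sum of members of $\Sigma_i$. Its mapping cylinder
\[
\mathrm{Cyl}(\rho)=\{(b,f)\in B_i\oplus\mathrm C([0,1],\End(\cH)):f(0)=\rho(b)\}
\]
is a cell complex, obtained from $B_i$ by attaching the cells of $[0,1]\times Z$ outside $\{0\}\times Z$. Define $q(b,f)=b$ and $\iota(b)=(b,\rho(b))$, the second entry being a constant function. Then $q\iota=\mathrm{id}$, and $\iota q$ is homotopic to the identity. We write $\simeq$ for homotopy through unital $*$-homomorphisms.

\begin{lemma}\label{alpha}
For each finite set $\mathcal F\subseteq\mathrm{Cyl}(\rho)$ there are $j>i$ and a unital $*$-homomorphism $\alpha:\mathrm{Cyl}(\rho)\to B_j$ such that $\alpha\iota$ is the inclusion of $B_i$, and
\[
\|\kappa\alpha(x)\|\ge\|x\|/4
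\]
for all $x\in\mathcal F$ and all non-zero representations $\kappa$ of $B_j$.
\end{lemma}

\begin{proof}
Choose finitely many points $(s_k,z_k)\in[0,1]\times Z$ such that, for each $(b,f)\in\mathcal F$, the norm of $f$ is attained at one of them. For $x=(b,f)\in\mathrm{Cyl}(\rho)$, put $F_x(s)=\bigoplus_kf(ss_k)(z_k)$. Then $F_x(0)=\nu(b)$, where in a suitable orthonormal basis $\nu=\sigma_1\oplus\dots\oplus\sigma_p$ with $\sigma_l\in\Sigma_i$. Let $d=\dim\nu$.

By Schur's lemma, $y_\sigma^*y_\sigma=1\otimes h_\sigma$ for some non-zero positive $h_\sigma\in B_{i+1}$, and $y_\sigma^*y_{\sigma'}=0$ for $\sigma\ne\sigma'$. Let $u_\sigma$ be the partial isometry in the polar decomposition of $y_\sigma$, taken over $B^{**}$. Each $\overline{h_\sigma Bh_\sigma}$ is infinite-dimensional. So for large $j$ there are non-zero positive elements $g_l\in\overline{h_{\sigma_l}B_jh_{\sigma_l}}$ with $g_lg_{l'}=0$ whenever $l\ne l'$ and $\sigma_l=\sigma_{l'}$.

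Since $B$ is simple, after increasing $j$ we can find $b_l\in B_j$ such that $g=g_1b_1g_2\cdots b_{p-1}g_p$ has norm one. For each $l$, write this product as $g'g_lg''$ and put $x_l=|g'g_l|g''$. Then $x_l\in\overline{g_lB_j}$ and $x_l^*x_l=h$, where $h=g^*g$. The row $y=(u_{\sigma_1}x_1,\dots,u_{\sigma_p}x_p)$ therefore has entries in $B_j$, and
\[
y^*y=1_d\otimes h,\qquad by=y\nu(b)\quad(b\in B_i).
\]
Let $y=u|y|$ be the polar decomposition. The formula $\psi(m\otimes f)=u(m\otimes f(h))u^*$ defines a $*$-homomorphism $\psi:\mathrm M_d\otimes\mathrm C_0(0,1]\to B_j$ with $b\psi(F)=\psi(\nu(b)F)$ and $\|\psi(F)\|\ge\|F(1)\|$. It follows that
\[
\alpha(x)=b+\psi(F_x-\nu(b)),\qquad x=(b,f),
\]
is a unital $*$-homomorphism with $\alpha\iota(b)=b$ and $\alpha(x)\psi(F)=\psi(F_xF)$.

For $x\in\mathcal F$ we obtain $\|\alpha(x)\|\ge\|F_x(1)\|=\|f\|$ and $\|\alpha(x)\|\ge\|b\|-2\|f\|$, so $\|\alpha(x)\|\ge\|x\|/3$. If $x\ne0$, then $(|\alpha(x)|-\|x\|/4)_+$ is non-zero. Increase $j$ until these finitely many elements are full in $B_j$.
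\end{proof}

\subsection{The inductive step}

Every irreducible representation of $B_i$ is homotopic to a member of $\Sigma_i$. For each $c\in\Sigma_{i+1}$, fix integers $k_{\sigma c}\ge0$ with
\begin{equation}\label{bratteli}
c|_{B_i}\simeq\bigoplus_{\sigma\in\Sigma_i}\sigma^{\oplus k_{\sigma c}}.
\end{equation}
Multiplying these matrices, we obtain \eqref{bratteli} for all $c\in\Sigma_j$, $j>i$. An inverse limit of non-empty compact simplices is non-empty, so there are numbers $w_\sigma\ge0$ with
\begin{equation}\label{weights}
\sum_{\sigma\in\Sigma_i}d_\sigma w_\sigma=1,\qquad w_\sigma=\sum_{c\in\Sigma_j}k_{\sigma c}w_c\quad(\sigma\in\Sigma_i,\ j>i).
\end{equation}
Remove from each $\Sigma_i$ the members of weight zero. Both \eqref{bratteli} and \eqref{weights} remain valid. For each $i$ and $n$, fix a basis $\Lambda_{i,n}$ adapted to the list which contains $nd_\sigma$ copies of $w_\sigma$ for each $\sigma\in\Sigma_i$.

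An \emph{$n$-block over $B_i$} consists of a space $Z=\mathbb D^r\times X$ as in \S\ref{obs} and a $\Lambda_{i,n}$-family $(H_\lambda)$ over $X$. It determines a bundle over $Z$ and a $*$-homomorphism
\[
\cH=\bigoplus_{\sigma\in\Sigma_i}\C^{d_\sigma}\otimes H_{w_\sigma},\qquad
\rho=\bigoplus_{\sigma\in\Sigma_i}\sigma\otimes1:B_i\to\End(\cH).
\]
The \emph{cylinder} of finitely many blocks over $B_i$, possibly with different values of $n$, is the mapping cylinder of the direct sum of their maps $\rho$. Evaluation at $1\in[0,1]$ gives, for each block, a map $\pi$ from the cylinder to $\End(\cH)$, and $\pi\simeq\rho q$.

\begin{lemma}\label{step}
Let $D$ be the cylinder of finitely many blocks over $B_i$, one of which is an $n$-block $(Z,\cH,\rho)$. Let $a\in D^n$ be such that $\pi(a)$ is obstructed. Let $\alpha:D\to B_j$ be as in Lemma \ref{alpha}, with $a^*a\in\mathcal F$, and let $0<\epsilon<1$. Then there are an $n$-block $(Z^+,\cH^+,\rho^+)$ over $B_j$ and a homotopy of unital $*$-homomorphisms $\chi_s:D\to\End(\cH^+)$, $0\le s\le1$, such that
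\begin{enumerate}
\item[(i)] $\chi_0=\rho^+\alpha$, and $\chi_1(a)$ is obstructed;
\item[(ii)] all the $\chi_s$ agree with $\rho^+\alpha$ on a $\rho^+$-invariant subbundle of rank at least $(1-\epsilon)\rank\cH^+$;
\item[(iii)] $\dim Z^++1\le n(2\rank\cH^+-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$, $F_0$ and $a_F$ be the data for $\pi(a)$, and put $\gamma=e(F^n/a_FF_0)$. By \eqref{weights}, $w_\sigma\in\langle\Lambda_{j,n}\rangle$ for $\sigma\in\Sigma_i$. Apply Proposition \ref{divide} with $\Lambda=\Lambda_{i,n}$ and $\Lambda'=\Lambda_{j,n}$. We obtain $K$, $X'$, $(H'_\lambda)$ and bundles $G_{w_\sigma}$ with
\[
0\ne\gamma':=\gamma^{\otimes K}\prod_{\sigma\in\Sigma_i}e(G_{w_\sigma})^{nd_\sigma}\in R(X').
\]
The family $(H'_\lambda)$ defines an $n$-block $(Z',\cH',\rho')$ over $B_j$, with $Z'=\mathbb D^{rK}\times X'$. There are $K$ projections $\pr_l:Z'\to Z$. By \eqref{bratteli} and \eqref{weights},
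\[
\cH'=\bigoplus_{c\in\Sigma_j}\C^{d_c}\otimes H'_{w_c}
\cong\bigoplus_{\sigma\in\Sigma_i}\C^{d_\sigma}\otimes H'_{w_\sigma}
\cong\bigoplus_{l=1}^K\pr_l^*\cH\oplus\bigoplus_{\sigma\in\Sigma_i}\C^{d_\sigma}\otimes G_{w_\sigma}.
\]
Under these identifications,
\[
\rho'\alpha\simeq\rho'\alpha\iota q=(\rho'|_{B_i})q
\simeq\bigoplus_l\pr_l^*(\rho q)\oplus\bigoplus_\sigma\sigma q\otimes1
\simeq\bigoplus_l\pr_l^*\pi\oplus\bigoplus_\sigma\sigma q\otimes1,
\]
where the middle homotopy comes from \eqref{bratteli}. Let $(\chi'_s)$ be the resulting homotopy.

Let $\nu=\bigoplus_{c\in\Sigma_j}c^{\oplus m_c}$, where $m_c$ is the sum of the coordinates of $w_c$ in the basis $\Lambda_{j,n}$, and let $d_\nu=\dim\nu$. For $m\ge1$, let $L$ be the tautological line bundle over $\C\mathrm P^{m(nd_\nu-1)}$, and define the new block by
\[
X^+=X'\times\C\mathrm P^{m(nd_\nu-1)},\qquad Z^+=\mathbb D^{rK}\times X^+,\qquad H^+_\lambda=H'_\lambda\oplus L^{\oplus m}.
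\]
Then $\cH^+=\cH'\oplus(\C^{d_\nu}\otimes L^{\oplus m})$ and $\rho^+=\rho'\oplus(\nu\otimes1)$. Put $\chi_s=\chi'_s\oplus(\nu\alpha\otimes1)$. Since
\[
\rank\cH^+=\rank\cH'+md_\nu,\qquad\dim Z^+=\dim Z'+2mnd_\nu-2m,
\]
conditions (ii) and (iii) hold when $m$ is large.

It remains to check that $\chi_1(a)$ is obstructed. It is the direct sum of $a_0(z_1),\dots,a_0(z_{rK})$ and a column $a_{F^+}$, depending only on the point of $X^+$, which acts on
\[
F^+=\bigoplus_l\pr_l^*F\oplus\bigoplus_\sigma(\C^{d_\sigma}\otimes G_{w_\sigma})\oplus(\C^{d_\nu}\otimes L^{\oplus m})
\]
and respects this decomposition. As $\pi(a)$ is obstructed, $\|a^*a\|\ge1$. Hence $\|\nu\alpha(a^*a)\|\ge1/4$, and there is a unit vector $\eta\in\C^{d_\nu}$ with $\|\nu\alpha(a)\eta\|\ge1/2$. So $a_{F^+}$ is bounded below by $1/2$ on
\[
F_0^+=\bigoplus_l\pr_l^*F_0\oplus0\oplus(\C\eta\otimes L^{\oplus m}).
\]
The Euler class of $(F^+)^n/a_{F^+}F_0^+$ is $\gamma'\otimes e(L)^{m(nd_\nu-1)}$, which is a non-zero element of $R(X^+)$.
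\end{proof}

\subsection{The limit}\label{end}

\begin{proof}[Proof of Theorem \ref{main}]
For finite $n$, define the \emph{initial} $n$-block over $B_i$ by taking $X$ to be a point, $H_\lambda=\C$ for all $\lambda$, $r=1$, and $d=\rank\cH$. In any cylinder containing this block, the function $(s,z)\mapsto sa_0(z)$, extended by zero, is a column $a$ with $\pi(a)$ obstructed. Here $F=0$, and the Euler class is $1$.

We construct cylinders $A_k$ over $B_{i_k}$, with maps $\iota_k$ and $q_k$, and unital $*$-homomorphisms $\theta_k:A_k\to A_{k+1}$. Each block of $A_k$ will have a distinguished column $a$ over $A_k$ with $\pi(a)$ obstructed. If $n<\infty$, let $A_1$ be the cylinder of the initial $n$-block over $B_1$. If $n=\infty$, use the initial $1$-block.

Given $A_k$, fix a dense sequence in it. Choose a finite set $\mathcal F_k\subseteq A_k$ which contains $a^*a$ for each distinguished column $a$, and the images of the first $k$ terms of the dense sequences fixed in $A_1,\dots,A_k$. Lemma \ref{alpha} gives $\alpha_k:A_k\to B_{i_{k+1}}$. Apply Lemma \ref{step}, with $\epsilon=2^{-k}$, to each block of $A_k$. If $n=\infty$, also add the initial $(k+1)$-block over $B_{i_{k+1}}$, with the constant homotopy $\chi_s=\rho\alpha_k$. Let $A_{k+1}$ be the cylinder of the resulting blocks, and define
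\[
\theta_k(x)=\big(\alpha_k(x),\ s\mapsto\chi_s(x)\big),
\]
using the appropriate homotopy on each block. The new distinguished columns are the images of the old ones, together with the column of the new initial block if there is one. Put $A=\varinjlim(A_k,\theta_k)$. This algebra is separable, unital, and approximately subhomogeneous.

An irreducible representation $\kappa$ of $A_{k+1}$ either factors through $q_{k+1}$ or is an evaluation at a point of $(0,1]\times Z$ for one of the blocks. By Lemma \ref{step}(ii), in both cases the following holds.
\begin{enumerate}
\item[($*$)] On a reducing subspace of dimension at least $(1-2^{-k})\dim\kappa$, both $\kappa\theta_k$ and $\kappa\iota_{k+1}\alpha_k$ equal $\kappa'\alpha_k$, for some unital representation $\kappa'$ of $B_{i_{k+1}}$.
\end{enumerate}

\emph{Simplicity.} Let $I$ be a proper closed ideal of $A$. Apply ($*$) and Lemma \ref{alpha} to an irreducible representation of the image of $A_{k+1}$ in $A/I$. For $x\in\mathcal F_k$ this gives
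\[
\|\theta_{k,\infty}(x)+I\|\ge\|x\|/4\ge\|\theta_{k,\infty}(x)\|/4.
\]
The images of the sets $\mathcal F_k$ have dense union in $A$, so $I=0$.

\emph{Stable and real rank.} Let $a$ be a distinguished column of length $m$. If its image in $A^m$ had distance less than $1/2$ from $\Lg_m(A)$, then the same would be true in some $A_k$, and hence after applying $\pi$. This contradicts Lemma \ref{euler}, so $\sr(A)>m$. If $n=\infty$, then every $m$ occurs, and $\sr(A)=\infty$. If $n<\infty$, then $\sr(A)\ge n+1$. In this case Lemmas \ref{upper} and \ref{step}(iii) give $\sr(A_k)\le n+1$ and $\RR(A_k)\le n$ for $k\ge2$, and these bounds pass to the limit. This proves (ii).

\emph{Cancellation and shape.} The map $\alpha_k\iota_k$ is the inclusion $B_{i_k}\subseteq B_{i_{k+1}}$, while
\[
\iota_{k+1}\alpha_k=\iota_{k+1}q_{k+1}\theta_k\simeq\theta_k.
\]
The two inductive systems are thus intertwined up to homotopy, so $A$ and $B$ are shape equivalent (\cite{B2}). Any continuous homotopy invariant functor turns this into an exact intertwining. In particular $V(A)\cong V(B)$, with the classes of the units corresponding, and $\mathrm K_1(A)\cong\mathrm K_1(B)$. Since $B$ has stable rank one, $V(B)$ is cancellative. This proves (i), and identifies the ordered $\mathrm K$-theory of $A$ with that of $B$.

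\emph{Traces.} The extreme tracial states of $A_{k+1}$ are the normalised traces of its irreducible representations. By ($*$) and the Krein--Milman theorem,
\[
\|\tau\theta_k-\tau\iota_{k+1}\alpha_k\|\le2^{1-k}\qquad\text{for all }\tau\in\mathrm T(A_{k+1}).
\]
These errors are summable. The maps induced by $\iota_k$ and $\alpha_k$ therefore approximately intertwine the inductive systems of order unit spaces $\mathrm{Aff}\,\mathrm T(A_k)$ and $\mathrm{Aff}\,\mathrm T(B_{i_k})$. They yield an isomorphism $\mathrm{Aff}\,\mathrm T(A)\cong\mathrm{Aff}\,\mathrm T(B)$, that is, an affine homeomorphism of the trace simplices. The same maps induce the isomorphism of $\mathrm K_0$-groups, and the intertwining is exact on the affine functions which come from $\mathrm K_0$. So the pairing is preserved, which proves (iii).
\end{proof}

\end{document}
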